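\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FA}{\mathcal{F}_{\mathbb{A}}}

\begin{document}

\title[A short proof of the Cwikel--Janson theorem]
{A short proof of the Cwikel--Janson compactness theorem for the couple
$(FL^{\infty},FL_{1}^{\infty})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an operator between Banach couples is compact at one endpoint and
bounded at the other, must it be compact between the complex interpolation
spaces?

A counterexample has recently appeared. But in 2006 Cwikel and Janson showed
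that the answer is yes if the range couple is
$(FL^{\infty},FL_{1}^{\infty})$, which consists of the space of Fourier
coefficient sequences of bounded functions and an exponentially weighted copy
of that space.

We prove their theorem, at full strength, in about a page. The tools are a
finite $\epsilon$-net, two textbook properties of Fej\'er means, and Cauchy's
estimates for a scalar Laurent series.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is one case of a question which goes back to Calder\'on's paper
\cite{Ca}. We keep the name that it has in \cite{CJ}.

\smallskip

\textbf{\textit{Question C:}} \textit{Let $(A_0,A_1)$ and $(B_0,B_1)$ be
Banach couples and let $0<\theta<1$. If a linear map
$T:A_0+A_1\to B_0+B_1$ is compact from $A_0$ to $B_0$ and bounded from $A_1$
to $B_1$, must it be compact from $[A_0,A_1]_\theta$ to $[B_0,B_1]_\theta$?}

\smallskip

Many additional hypotheses on the couples are known to ensure that it is;
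see \cite{Ca}, \cite{P}, \cite{CKS}, \cite{CwK} and \cite{CR}. The general
question reduces to the case where the range couple is
$(\ell^\infty(FL^\infty),\ell^\infty(FL_1^\infty))$ (see \cite{CKM}), and the
recent preprint of Szwedek \cite{Sz} answers it in the negative.

For a single copy of $(FL^\infty,FL_1^\infty)$, however, the answer is yes.
This follows from the main result of Cwikel and Janson
\cite[Theorem 14]{CJ}, which is Theorem \ref{main} below. The only earlier
proof known to us is theirs, and they expressed the belief that it could be
simplified. It uses Lusin's theorem, points of density and canonical
representatives of elements of $L^\infty$ to obtain an equicontinuity
estimate. That estimate is then transferred to the interpolation space by
means of approximation by vector valued Laurent polynomials, a study of
boundary values, the identification of $[FL^\infty,FL_1^\infty]_\theta$ and
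the Arzel\`a--Ascoli theorem.

The proof given here needs none of these steps. We show directly that the
Fej\'er means converge uniformly on the set whose compactness is in question,
and this can be done entirely with finite sums. The difficulty is that
Fej\'er means do not converge in the norm of $L^\infty$. But they do converge
in $L^1$, and, after passing to a finite net, we need this for only finitely
many functions.

Several ingredients come from earlier work. Proving compactness by uniform
approximation with operators of finite rank is the method of Calder\'on
\cite[\S9.6]{Ca} and Persson \cite{P}, whose hypotheses require convergence in
norm at the compact endpoint. The essential device of letting the variable of
the Fourier series move together with the interpolation variable is taken from
\cite{CJ}. It is applied to finite Fej\'er sums in \cite[\S1]{Sz}, to bound
them by the interpolation norm. The sufficiency of an $L^1$ bound on the
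boundary goes back to \cite[\S9.4]{Ca} and is also used in \cite{CwK} and
\cite{CJ}. Replacing a maximum over a finite net by a sum, and then
integrating, occurs in a dual form in \cite[Lemma 3(c)]{CwK}. Our contribution
is to combine these ideas in the single estimate of Lemma \ref{key}. No result
from these papers is used in the proof of Theorem \ref{main}.

\section{Some preliminaries}

Let $m$ be arc length measure on the unit circle $\T$, normalized so that
$m(\T)=1$. For real $\alpha$, a complex sequence
$\lambda=\{\lambda_n\}_{n\in\Z}$ belongs to $FL_\alpha^\infty$ if
$\{e^{\alpha n}\lambda_n\}_{n\in\Z}$ is the sequence of Fourier coefficients
of some $u\in L^\infty(\T)$, and its norm is then $\|u\|_{L^\infty}$. The
sequences for which $u$ is continuous form the closed subspace $FC_\alpha$. We
write $FL^\infty$ for $FL_0^\infty$. Clearly
\begin{equation}\label{coord}
e^{\alpha n}|\lambda_n|\le\|\lambda\|_{FL_\alpha^\infty}
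\qquad\text{for all }n\in\Z,
\end{equation}
so the coordinate functionals are continuous on each of these spaces and on
$FL^\infty+FL_1^\infty$.

For a finitely supported sequence $\lambda$ and a complex number $w\ne0$ we put
$\lambda[w]=\sum_n\lambda_nw^n$. Such a sequence lies in every $FC_\alpha$, and
\begin{equation}\label{norm}
\|\lambda\|_{FC_\alpha}=\max_{|w|=e^\alpha}\bigl|\lambda[w]\bigr|.
\end{equation}
For an arbitrary sequence $\lambda$ and an integer $N\ge0$ we define the
finitely supported sequence $\sigma_N\lambda$ by
\[
(\sigma_N\lambda)_n=\max\Bigl\{1-\frac{|n|}{N+1},\,0\Bigr\}\lambda_n .
\]
If $\lambda$ and $u$ are related as above, then
$z\mapsto(\sigma_N\lambda)[e^\alpha z]$ is the $N$th Fej\'er mean of $u$ on
$\T$. Fej\'er means do not increase the $L^\infty$ norm, and they converge in
$L^1$ (see \cite[I.2]{Ka}). In our notation this says the following.

\begin{fact}\label{fejer}
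\textup{(i)} If $\lambda\in FL_\alpha^\infty$ and $|w|=e^\alpha$, then
$|(\sigma_N\lambda)[w]|\le\|\lambda\|_{FL_\alpha^\infty}$ for all $N$.

\textup{(ii)} If $\lambda\in FL^\infty$, then the functions
$z\mapsto(\sigma_N\lambda)[z]$ converge in $L^1(\T)$ as $N\to\infty$.
\end{fact}

Let $\A=\{z:1\le|z|\le e\}$. For a Banach couple $\vec B=(B_0,B_1)$, the space
$\FA(\vec B)$ consists of the continuous functions $f:\A\to B_0+B_1$ which are
analytic in the interior of $\A$ and map the circle $|z|=e^j$ continuously
into $B_j$ for $j=0,1$. Its norm is
$\max_{j=0,1}\max_{|z|=e^j}\|f(z)\|_{B_j}$. Given sets $K_j\subset B_j$, we
write $\FA(K_0,K_1)$ for the set of those $f\in\FA(\vec B)$ with
$f(z)\in K_j$ whenever $|z|=e^j$, $j=0,1$.

From now on $\vec B=(FL^\infty,FL_1^\infty)$, the number $\theta\in(0,1)$ is
fixed, and $K_1$ is the closed unit ball of $FL_1^\infty$. For a set
$K_0\subset FL^\infty$ we put
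\[
K_\theta=\{f(e^\theta):f\in\FA(K_0,K_1)\}.
\]
By \eqref{coord}, the coordinates $f_n$ of a function $f\in\FA(\vec B)$ are
scalar functions which are continuous on $\A$ and analytic in its interior.

\section{The main estimate}

For $\epsilon>0$ let
\[
\eta(\epsilon)=\sum_{k\in\Z}e^{k\theta}\min\{3\epsilon,\,2e^{-k}\}.
\]
The series converges because $0<\theta<1$, and $\eta(\epsilon)\to0$ as
$\epsilon\to0$ by dominated convergence.

\begin{lemma}\label{key}
Suppose that $K_0$ is covered by finitely many closed balls of radius
$\epsilon$ in $FL^\infty$. Then there is an integer $N_0$ such that
\[
\|\sigma_M\lambda-\sigma_N\lambda\|_{FC_\theta}\le\eta(\epsilon)
\qquad\text{for all }\lambda\in K_\theta\text{ and all }M,N\ge N_0 .
\]
\end{lemma}

\begin{proof}
Let $a^1,\dots,a^J\in FL^\infty$ be the centres of the balls. By Fact
\ref{fejer}(ii) there is an $N_0$ such that, whenever $M,N\ge N_0$, the
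operator $D=\sigma_M-\sigma_N$ satisfies
\begin{equation}\label{net}
\sum_{j=1}^J\int_\T\bigl|(Da^j)[z]\bigr|\,dm(z)\le\epsilon .
\end{equation}
Fix such $M$ and $N$, a function $f\in\FA(K_0,K_1)$ and a point $w\in\T$, and
define
\[
h(z)=\bigl(Df(z)\bigr)[wz]\qquad(z\in\A).
\]
This is a finite linear combination of the functions $z^nf_n(z)$, so it is
continuous on $\A$ and analytic in the interior.

If $|z|=e$, then $f(z)\in K_1$, and Fact \ref{fejer}(i) gives $|h(z)|\le2$.

If $|z|=1$, then $\|f(z)-a^j\|_{FL^\infty}\le\epsilon$ for some $j$, and Fact
\ref{fejer}(i), applied to $f(z)-a^j$, gives
$|h(z)|\le2\epsilon+|(Da^j)[wz]|$. Whichever $j$ this is, we have
\[
|h(z)|\le2\epsilon+\sum_{j=1}^J\bigl|(Da^j)[wz]\bigr|\qquad(z\in\T).
\]
Hence $\int_\T|h|\,dm\le3\epsilon$, by \eqref{net} and the rotation invariance
of $m$.

Now let $\sum_{k\in\Z}c_kz^k$ be the Laurent series of $h$. The formula
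$c_k=\int_\T h(rz)(rz)^{-k}\,dm(z)$ holds for $1<r<e$, and by continuity also
for $r=1$ and $r=e$. So our two bounds for $h$ give
$|c_k|\le\min\{3\epsilon,2e^{-k}\}$, and therefore
\[
\bigl|\bigl(Df(e^\theta)\bigr)[we^\theta]\bigr|=|h(e^\theta)|
\le\sum_{k\in\Z}|c_k|e^{k\theta}\le\eta(\epsilon).
\]
It remains to take the maximum over $w\in\T$ and use \eqref{norm}.
\end{proof}

\section{The main result}

\begin{theorem}[Cwikel and Janson]\label{main}
Let $0<\theta<1$. If $K_0$ is a relatively compact subset of the unit ball of
$FL^\infty$ and $K_1$ is the unit ball of $FL_1^\infty$, then
$K_\theta=\{f(e^\theta):f\in\FA(K_0,K_1)\}$ is a relatively compact subset of
$FC_\theta$.
\end{theorem}

\begin{proof}
Lemma \ref{key} applies for every $\epsilon>0$. So the sequence
$\{\sigma_N\lambda\}_{N\ge0}$ is Cauchy in $FC_\theta$, uniformly for
$\lambda\in K_\theta$. Its limit is $\lambda$, since it tends to $\lambda$ in
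each coordinate. Thus $K_\theta\subset FC_\theta$ and
\begin{equation}\label{unif}
\lim_{N\to\infty}\ \sup_{\lambda\in K_\theta}
\|\lambda-\sigma_N\lambda\|_{FC_\theta}=0 .
\end{equation}
If $f\in\FA(K_0,K_1)$, then $|z^nf_n(z)|\le1$ on the boundary of $\A$ by
\eqref{coord}, and hence also at $z=e^\theta$ by the maximum principle.
Therefore each $\sigma_N(K_\theta)$ is a bounded subset of a finite
dimensional space, and so it is totally bounded. By \eqref{unif}, $K_\theta$
is totally bounded too.
\end{proof}

As in \cite{CJ}, the theorem settles Question C for this range couple. The
routine deduction is written out in Appendix \ref{app}.

\begin{corollary}\label{oper}
Let $(A_0,A_1)$ be any Banach couple, and let
$T:A_0+A_1\to FL^\infty+FL_1^\infty$ be a linear map which is compact from
$A_0$ to $FL^\infty$ and bounded from $A_1$ to $FL_1^\infty$. Then $T$ is
compact from $[A_0,A_1]_\theta$ to $[FL^\infty,FL_1^\infty]_\theta$ for every
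$\theta\in(0,1)$.
\end{corollary}

\begin{remark}
The argument also gives a quantitative statement. Splitting the series for
$\eta(\epsilon)$ at the point where $3\epsilon=2e^{-k}$ shows that
\[
\eta(\epsilon)\le C_\theta\,\epsilon^{1-\theta},\qquad
C_\theta=\frac{3}{1-e^{-\theta}}+\frac{3}{1-e^{\theta-1}} .
\]
Suppose only that $K_0$ is a subset of the unit ball of $FL^\infty$ which is
covered by finitely many balls of radius $\epsilon$. For each
$\lambda=f(e^\theta)\in K_\theta$ we still have $\sigma_M\lambda\to\lambda$ in
$FC_\theta$, by \eqref{unif} with the compact set $f(\T)$ in place of $K_0$.
Letting $M\to\infty$ in Lemma \ref{key}, we see that every point of $K_\theta$
is within $\eta(\epsilon)$ of the totally bounded set
$\sigma_{N_0}(K_\theta)$. So finitely many balls of radius
$2C_\theta\epsilon^{1-\theta}$ in $FC_\theta$ cover $K_\theta$.
\end{remark}

\begin{remark}
For the couple $(\ell^\infty(FL^\infty),\ell^\infty(FL_1^\infty))$ the proof
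breaks down at \eqref{net}. Each centre $a^j$ then stands for a bounded
sequence of functions, such as $\{z^n\}_{n\ge1}$, and the Fej\'er means need
not converge in $L^1$ uniformly along that sequence. The example in \cite{Sz}
shows that the conclusion itself fails for this couple.
\end{remark}

\appendix

\section{A proof of Corollary \ref{oper}}\label{app}

For a Banach couple $\vec X$, let $[\vec X]_{\theta,\A}$ be the space of all
values $g(e^\theta)$ with $g\in\FA(\vec X)$, with the quotient norm. We use
the theorem of Cwikel \cite{Cw} that, for every Banach couple $\vec X$ and
every $\theta\in(0,1)$, this space equals Calder\'on's space
$[\vec X]_\theta$, with equivalent norms. In particular it is complete and
continuously embedded in $X_0+X_1$.

We may assume that $T$ has norm at most $1$ at both endpoints. Let $K_0$ be
the image under $T$ of the closed unit ball of $A_0$. Each $a$ in the open
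unit ball of $[\vec A]_{\theta,\A}$ equals $g(e^\theta)$ for some $g$ in the
unit ball of $\FA(\vec A)$. Then $T\circ g\in\FA(K_0,K_1)$, and so
$Ta\in K_\theta$. By Theorem \ref{main}, $T$ is compact from
$[\vec A]_{\theta,\A}$ to $FC_\theta$.

It remains to check that $FC_\theta$ is continuously embedded in
$[\vec B]_{\theta,\A}$, where $\vec B=(FL^\infty,FL_1^\infty)$. For this we
repeat an argument from \cite{Ja} and \cite[Appendix A]{CJ}. Given a finitely
supported $\lambda$, let $g(z)=\{(e^\theta/z)^n\lambda_n\}_{n\in\Z}$. Then
$g\in\FA(\vec B)$, $g(e^\theta)=\lambda$ and $g(z)[w]=\lambda[e^\theta w/z]$.
By \eqref{norm}, $\|g(z)\|_{FL_j^\infty}=\|\lambda\|_{FC_\theta}$ when
$|z|=e^j$, $j=0,1$. Hence
\[
\|\lambda\|_{[\vec B]_{\theta,\A}}\le\|\lambda\|_{FC_\theta}.
\]
The finitely supported sequences are dense in $FC_\theta$, and both spaces are
complete and have continuous coordinate functionals. So every
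$\lambda\in FC_\theta$ lies in $[\vec B]_{\theta,\A}$ and satisfies the same
inequality. \qed

\end{document}
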